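\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}

\title[Equivariant Lagrangian correspondence]{Equivariant Lagrangian correspondence, one Borel approximation at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lau, Leung and Li proved that the equivariant Floer theory of an invariant Lagrangian in a free moment level agrees with the Floer theory of its reduction, after a shift by the disc potential of the moment-level correspondence. We give a simpler proof. We apply Fukaya's non-equivariant tri-module to each finite-dimensional Borel space separately, and never compare the resulting tri-modules. A degree count shows that the two $A_\infty$ algebras are isomorphic to every finite order, and a lemma on unipotent groups then shows that they are isomorphic. The equivariant obstruction is computed by the projection formula.
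\end{abstract}

\maketitle

\section{Introduction}

Let a compact Lie group $G$ act on a symplectic manifold $(Y,\omega)$ with moment map $\mu$. Suppose that the action on $\mu^{-1}(0)$ is free, and let $X=\mu^{-1}(0)/G$. When $G$ is a torus, Teleman \cite{Teleman} conjectured that the mirror of $Y$ fibres over the complexified dual torus, and that one fibre, with the restricted superpotential, is mirror to $X$. For example, the mirror of $\mathbb P^n=\C^{n+1}\sslash S^1$ is the restriction of $z_0+\dots+z_n$ to a fibre of $z_0\cdots z_n$.

Lau, Leung and Li \cite{LLL} deduced a local form of the conjecture from the theorem below. It concerns an invariant Lagrangian $L\subset\mu^{-1}(0)$, its reduction $\bar L=L/G$, and the graph $L^\pi\subset Y^-\times X$ of the quotient map. We write $MC_{weak}(L_G)$ and $HF(L_G,b)$ for the weak Maurer--Cartan space and the Floer cohomology of the equivariant Floer algebra $CF_G(L)$, and $\lambda=(\lambda_i)$ for the equivariant parameters of degree two.

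\begin{theorem}[Lau--Leung--Li]\label{main}
Assume Setup \ref{setup}.
\begin{enumerate}
\item Deform $\bar L$ by a weak bounding cochain with potential $W_{\bar L}$. Deform $L$ and $L^\pi$ by cochains with equivariant disc potentials $W_L+h_L\cdot\lambda$ and $W_{L^\pi}+h_{L^\pi}\cdot\lambda$. Then the deformed tri-module $CF_{eq}(\bar L;L,L^\pi)$ satisfies
\[
(n_{0,0,0})^2=(W_L+W_{L^\pi}-W_{\bar L})\,\Id+(h_L+h_{L^\pi})\cdot\lambda .
\]
\item There is a map
\[
MC_{weak}(L_G)\times MC_{weak}(L^\pi_G)\to MC_{weak}(\bar L),\qquad (b,c)\mapsto c\circ b,
\]
which is bijective in $b$ for each $c$, and satisfies
\[
W_{L_G}(b)+W_{L^\pi_G}(c)=W_{\bar L}(c\circ b).
\]
\item For all $b$ and $c$ there is an algebra isomorphism
\[
HF(L_G,b)\cong HF(\bar L,c\circ b).
\]
\end{enumerate}
\end{theorem}

We obtain (2) and (3) together from a stronger statement. For an $A_\infty$ algebra $B$ with unit $e$, let $B^w$ be the same algebra with its curvature $m_0$ replaced by $m_0+we$. Let $CF_{can}(\bar L)$ be a canonical model of the Floer algebra of $\bar L$.

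\begin{theorem}\label{iso}
If $CF_G(L^\pi)$ has a weak bounding cochain with potential $w$, then there is a unital $A_\infty$ isomorphism $CF_G(L)^w\cong CF_{can}(\bar L)$.
\end{theorem}

The proof has three steps. Let $L_l$ be the $l$-th finite-dimensional approximation of the Borel space $L_G$.
\begin{itemize}
\item Fukaya's tri-module at level $l$ gives, by one recursion, an $A_\infty$ morphism $CF(\bar L)\to CF(L_l)^w$.
\item The cohomology of $L_l$ differs from that of $\bar L$ only in degrees at least $l$. Any finite set of $A_\infty$ coefficients misses these degrees when $l$ is large. So the two algebras in Theorem \ref{iso} are isomorphic to every finite order.
\item Finite-dimensional algebras that are isomorphic to every finite order, with the identity as leading term, are isomorphic.
\end{itemize}
The perturbations at different levels are unrelated throughout. Part (1) is likewise an identity at each level.

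\subsection*{Relation to other works}
The proof in \cite{LLL} builds Kuranishi structures on the spaces of quilts that are compatible across all levels. It then takes an inverse limit of tri-modules, transfers the limit to cohomology, and proves a cyclic property there. Maurer--Cartan elements and products are compared by separate arguments, and (1) is derived from partial units in a Morse model. None of these steps is needed here. From \cite{LLL} we take the statement, its setting and the idea of using Fukaya's tri-module on Borel spaces, but no lemma. The results we cite are non-equivariant, and are stated as Theorems \ref{can} and \ref{fukaya}. Our map $\circ$ involves a choice. Remark \ref{same} explains why (2) and (3) also hold for the particular map defined in \cite{LLL}.

Equivariant Floer algebras and disc potentials of Borel spaces are due to Kim, Lau and Zheng \cite{KLZ}. Daemi and Fukaya \cite{DF} announced an equivalence like Theorem \ref{iso}, using equivariant Kuranishi structures, and Xiao \cite{Xiao} studies $L^\pi$ assuming that such structures exist. We do not use them. Cazassus \cite{Caz} constructed Kirwan maps from the correspondences at finite levels, and Sampietro Christ \cite{Sam} proved the corresponding isomorphism of Floer homologies in a relatively exact setting.

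Both algebraic ideas have precedents. Lemma \ref{cyclic} is Fukaya's recursion \cite[Proposition 6.6]{Fcorr}, run on words instead of on a bounding cochain. For related statements see \cite[Lemma 2.19]{PS} and the rank one bimodules of \cite{LOT}. Lemma \ref{ML} adapts Wilkerson's argument \cite{Wil} for rational spaces that have the same $n$-type for all $n$. The passage from finite to infinite order in Floer theory is discussed in \cite[\S7.2]{FOOO}.

Section \ref{sec:alg} contains the algebra, Section \ref{sec:borel} the geometric setting, and Section \ref{sec:proof} the proofs of the two theorems.

\section{Cyclic elements and isomorphisms to finite order}\label{sec:alg}

In this section we fix conventions, turn a cyclic element into a morphism, and show that an isomorphism can be detected at finite orders.

\subsection{$A_\infty$ algebras and tri-modules}
Let $\Lambda_0$ be the real Novikov ring, with parameter $T$ and maximal ideal $\Lambda_+$. By a \emph{monoid} we mean a submonoid $\Gamma\subset\R_{\ge0}\times2\Z$, with elements $\beta=(E(\beta),\nu(\beta))$, that has finitely many elements below each energy and no nonzero element of energy zero.

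A $\Gamma$-gapped \emph{family of degree $j$} between graded real vector spaces is a collection $f_k=\sum_{\beta\in\Gamma}T^{E(\beta)}f_{k,\beta}$, $k\ge0$, where
\[
f_{k,\beta}\colon V[1]^{\otimes k}\to V'[1]\quad\text{has degree }j-\nu(\beta),\qquad f_{0,0}=0 .
\]
Its \emph{leading term} is $f_{1,0}$. An \emph{algebra} is a family $m$ of degree $1$ that satisfies the $A_\infty$ relations and has a strict unit $e$. A family $f$ of degree $0$ is \emph{unital} if $f_{1,0}(e)=e$ and all other coefficients vanish on words containing $e$. A \emph{morphism} is a unital family with $\hat m\hat f=\hat f\hat m$. Here $\hat m$ and $\hat f$ are the induced coderivation and coalgebra map on tensor coalgebras. The terms $m_0$ and $f_0$ may be nonzero, and all signs are Koszul signs.

Choose $\epsilon>0$ with $E(\beta)\ge2\epsilon$ for $\beta\neq0$, and give the index $(k,\beta)$ the \emph{weight}
\[
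k-1+E(\beta)/\epsilon .
\]
Apart from $(0,0)$, which never occurs, $(1,0)$ has weight zero and all other indices have positive weight. Only finitely many indices have weight at most $N$. Weights add under composition.

A \emph{cochain} is an odd element $b\in V\hat\otimes\Lambda_+$. It is \emph{gapped} if $b=\sum T^{E(\beta)}b_\beta$ with $\deg b_\beta=1-\nu(\beta)$. When $V$ is finite-dimensional, any cochain is gapped after enlarging $\Gamma$. A cochain is \emph{weakly bounding} with potential $W(b)$ if $m_0^b:=\sum_k m_k(b,\dots,b)=W(b)e$.

A morphism $f$ sends $b$ to $f_*b=\sum_k f_k(b,\dots,b)$. This preserves weak bounding cochains, potentials and gauge equivalence, and $f$ induces a ring map $H(m_1^b)\to H(m_1^{f_*b})$. These constructions are functorial \cite[Chapters 3--4]{FOOO}.

If $w$ is the potential of a gapped cochain, the unit axioms show that $B^w$ is an algebra, and that a morphism $B\to B'$ is also a morphism $B^w\to B'^w$. Passing to $B^w$ adds $w$ to all potentials. It changes neither the space $MC_{weak}$ nor the operations $m_k^b$ for $k\ge1$.

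\begin{theorem}[{\cite[Theorems 5.4.2$'$ and 4.2.45]{FOOO}, \cite[\S13]{Fcorr}}]\label{can}
Every $\Gamma$-gapped algebra $B$ has a canonical model. This is a $\Gamma$-gapped algebra on the cohomology of $m_{1,0}$, with zero leading term, together with $\Gamma$-gapped morphisms to and from $B$ that induce the identity on this cohomology.
\end{theorem}

A \emph{tri-module} $D$ over $(A;B,C)$ has operations
\[
n_{i,j,k}\colon A[1]^{\otimes i}\otimes D\otimes B[1]^{\otimes j}\otimes C[1]^{\otimes k}\to D
\]
whose $\beta$-coefficients have degree $1-\nu(\beta)$. The defining relation says that the sum of all ways of applying one $m$ or $n$, and then $n$, is zero \cite[\S5.1]{Fcorr}. Units act by
\begin{equation}\label{unit}
n_{1,0,0}(e;y)=y,\qquad n_{0,1,0}(y;e)=n_{0,0,1}(y;e)=-(-1)^{|y|}y,
\end{equation}
and every other operation vanishes on a unit. Omitting $C$ gives a \emph{bimodule}. A bar denotes the part of energy zero.

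\subsection{Cyclic property}

\begin{lemma}\label{shift}
Let $D$ be a tri-module over $(A;B,C)$, and let $c$ be a gapped weak bounding cochain of $C$ with potential $w$. Then the operations
\[
n_{i,j}=\sum_k n_{i,j,k}(\,\cdot\,;\,\cdot\,;\,\cdot\,;c,\dots,c)
\]
make $D$ a bimodule over $(A,B^w)$.
\end{lemma}

\begin{proof}
Put $c$ in all the $C$-inputs of the tri-module relation and sum. This gives the bimodule relation over $(A,B)$, plus terms containing $m_0^c=we$. These terms vanish unless there are no inputs from $A$ and $B$. In that case they contribute $(-1)^{|y|}n_{0,0,1}(y;we)$. By \eqref{unit}, adding $we$ to the curvature of $B$ contributes exactly the same.
\end{proof}

\begin{lemma}\label{cyclic}
Let $D$ be a $\Gamma$-gapped bimodule over $(A,B)$. Let $\one\in D$ be an element of degree zero and energy zero such that $\bar n_{0,0}(\one)=0$ and $\phi=\bar n_{0,1}(\one;\cdot)$ is bijective. Then there is a $\Gamma$-gapped morphism $f\colon A\to B$ with leading term $-\phi^{-1}\bar n_{1,0}(\,\cdot\,;\one)$.
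\end{lemma}

\begin{proof}
Write $x'\otimes x''$ for the sum of all splittings of a word $x$ into two possibly empty words, and similarly for more parts. Put $J(x)=x'\otimes\one\otimes\hat f(x'')$. We define $f$ by the equation
\begin{equation}\label{rec}
n(J(x))=0\qquad\text{for all words }x .
\end{equation}
Its $(0,0)$-coefficient is $\bar n_{0,0}(\one)=0$. Any other coefficient is $\phi(f_{k,\beta}(x))$ plus terms in which only coefficients of $f$ of smaller weight occur. So \eqref{rec} has a unique solution. It is a family of degree zero with the stated leading term.

Next we check unitality. By \eqref{unit} we have $\phi(e)=-\one$, so $f_{1,0}(e)=e$. Let $(k,\beta)\ne(1,0)$, let $x$ contain $e$, and argue by induction on the weight. Each term of \eqref{rec} other than $\phi(f_{k,\beta}(x))$ either contains a coefficient of $f$ already known to vanish, or feeds a unit into $n$. In the second case it vanishes too, because the exceptions \eqref{unit} arise only for the index $(1,0)$. Hence $f_{k,\beta}(x)=0$.

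Finally, let $\delta=m_B\hat f-f\hat m_A$. The bimodule relation reads $n\partial=0$, where $\partial$ is the sum of $\hat m_A$, $\hat m_B$, and the operator that applies $n$ to a subword containing the $D$-entry. The last operator sends $J(x)$ to $\pm x'\otimes n(J(x''))\otimes\hat f(x''')$, which is zero. Therefore
\[
\partial J(x)=J(\hat m_Ax)\pm x'\otimes\one\otimes(\hat m_B\hat f-\hat f\hat m_A)(x'').
\]
The map $\hat m_B\hat f-\hat f\hat m_A$ is the coderivation along $\hat f$ determined by $\delta$. Applying $n$ and using \eqref{rec}, we get
\[
\sum\pm\, n\bigl(x';\one;\hat f(x''),\delta(x'''),\hat f(x'''')\bigr)=0 .
\]
If $\delta_{k,\beta}$ were a nonzero coefficient of least weight, the $(k,\beta)$-coefficient of this identity would be $\phi(\delta_{k,\beta}(x))=0$. This is impossible, so $\delta=0$.
\end{proof}

\subsection{Isomorphisms to finite order}
Fix $\Gamma$, a finite-dimensional graded space $V$, and a nonzero $e\in V^0$. The unital families $V\to V$ with leading term $\Id$ form a group $U$ under composition; inverses are found by induction on the weight. This group acts on families of degree $1$ by $\widehat{g\cdot m}=\hat g\hat m\hat g^{-1}$. Since weights add, discarding the coefficients of weight greater than $N$ gives a quotient group $U_N$, which acts on truncated families. We write $\equiv_N$ for equality of truncations.

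\begin{lemma}\label{ML}
Let $m$ and $m'$ be algebra structures on $V$ with unit $e$. Suppose that for every $N$ there is $g\in U_N$ with $g\cdot m\equiv_N m'$. Then $g\cdot m=m'$ for some $g\in U$.
\end{lemma}

\begin{proof}
The group $U_N$ is a finite-dimensional real affine space, and its group law and action are polynomial. Filtering by weight exhibits it as an iterated extension of vector groups, so it is a unipotent algebraic group. The stabiliser $S_N$ of the truncation of $m$ is an algebraic subgroup. It is therefore a connected Lie group: for $g\in S_N$ the polynomial curve $t\mapsto\exp(t\log g)$ lies in $S_N$ at all integers, hence for all $t$.

The set $P_N=\{g\in U_N: g\cdot m\equiv_N m'\}$ is nonempty, so it is a coset of $S_N$. Fix $N$. The images in $U_N$ of the groups $S_M$, $M\ge N$, form a decreasing chain of connected Lie subgroups. By dimension, the chain is eventually constant. The images of the sets $P_M$ are nested cosets of these subgroups, so they too are eventually equal to a nonempty set $P_N^\infty$. The maps $P_{N+1}^\infty\to P_N^\infty$ are surjective. Any compatible sequence of their elements defines the required $g$.
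\end{proof}

\section{Borel spaces and equivariant Floer algebras}\label{sec:borel}

In this section we recall the Borel approximations and the non-equivariant theory that we apply to them. We then isolate the one property of $CF_G$ that the proof uses.

\subsection{Borel spaces}

\begin{setup}\label{setup}
The compact Lie group $G$ acts on $(Y,\omega)$, which is closed or tame at infinity, with a proper moment map $\mu$. The action on $Z=\mu^{-1}(0)$ is free, and $\pi\colon Z\to X$ is the quotient map. The Lagrangian $L\subset Z$ is closed, connected and invariant. We put $\bar L=L/G$, and let $L^\pi\subset Y^-\times X$ be the graph of $\pi$.

We keep the orientation conventions of \cite{LLL}. Thus $L$ has an equivariant relative spin structure, $\bar L$ has the quotient structure and $L^\pi$ has the canonical one. The quilted complexes of the Borel approximations are taken with untwisted coefficients, as they are there.
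\end{setup}

Let $EG_l\to BG_l$ be the usual increasing sequence of closed principal $G$-bundles, with $EG_l$ being $(l-1)$-connected. The reduction $Y_l=(Y\times T^*EG_l)\sslash G$ is a symplectic fibration
\[
p\colon Y_l\to T^*BG_l
\]
with fibre $Y$ \cite[Proposition 4.7]{Caz}. The Lagrangians
\[
L_l=L\times_GEG_l\subset Y_l,\qquad L_l^\pi=L^\pi\times_GEG_l\subset Y_l^-\times X
\]
lie over the zero section $BG_l$. The intersection $(L_l\times\bar L)\cap L_l^\pi$ is clean. It is the graph of the projection $q\colon L_l\to\bar L$, and we identify it with $L_l$.

By freeness, $H_G(L)=H(\bar L)$ and $H_G(L^\pi)=H(X)$. The restriction $H_G(L)\to H(L_l)$ is $q^*$. Since the fibre of $q$ is $EG_l$,
\begin{equation}\label{stable}
q^*\colon H^j(\bar L)\to H^j(L_l)\quad\text{is an isomorphism for }j<l .
\end{equation}

Fix compatible almost complex structures on $X$, $T^*BG_l$ and $Y$, the last one invariant. On $Y_l$ we use the sum of the fibrewise structure and the horizontal lift of the structure on the base. Then $p$ is holomorphic.\footnote{This structure is compatible along the locus $\mu=0$, over which the Lagrangians lie. On any compact set it is tamed after a large multiple of $p^*\omega_{can}$ is added to the symplectic form. This changes neither the Lagrangians nor the areas of curves.}

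\subsection{Floer theory of the approximations}

\begin{theorem}[Fukaya--Oh--Ohta--Ono, Fukaya]\label{fukaya}
All Lagrangians below are closed and relatively spin.
\begin{enumerate}
\item[(a)] \cite{Fcyc,FOOOK}, \cite[\S3]{Fcorr} For a Lagrangian $K$, the space $CF(K)=\Omega(K)\hat\otimes\Lambda_0$ is an algebra with unit $1$ that deforms the de Rham algebra. It is gapped by the monoid generated by the areas and Maslov indices of stable discs. Any two choices of perturbation data give algebras related by an isomorphism with leading term $\Id$, gapped by the same monoid.
\item[(b)] \cite[Theorem 5.25 and \S6]{Fcorr} Let $K\subset M$, $K'\subset M^-\times N$ and $K''\subset N$ be Lagrangians. Suppose that $I=(K\times K'')\cap K'$ is clean and has trivial orientation local system. Then $\Omega(I)\hat\otimes\Lambda_0$ is a tri-module over $(CF(K'');CF(K),CF(K'))$. Its operations are given by pull-back and fibre integration over the spaces of stable quilted strips. Up to signs depending only on degrees, $\bar n_{0,0,0}$ is $d$, and $\bar n_{1,0,0}$ and $\bar n_{0,1,0}$ are wedge products with pulled-back forms.
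\end{enumerate}
\end{theorem}

We place the algebras on the same sides as \cite{LLL}, which is the mirror image of Fukaya's convention. The constructions take place near the curves of bounded area. As in \cite{KLZ,LLL}, we use them for open ambient manifolds in which these curves stay in a compact set. For $Y_l$ this follows from the next lemma, whose first assertion is the basic observation of \cite{KLZ,LLL}. Let $D_l$ be the tri-module of $(\bar L;L_l,L_l^\pi)$, so that $D_l=\Omega(L_l)\hat\otimes\Lambda_0$.

\begin{lemma}\label{uniform}
Every stable disc on $L_l$ or $L_l^\pi$, and every stable quilt counted in $D_l$, lies over a single point of $BG_l$. The algebras $CF(\bar L)$, $CF(L_l)$, $CF(L_l^\pi)$ and the tri-module $D_l$ are gapped by a monoid that does not depend on $l$.
\end{lemma}

\begin{proof}
Project the $Y_l$-part of the curve by $p$. The result is holomorphic or antiholomorphic, and its boundary lies on the zero section, where the Liouville form vanishes. By Stokes' theorem it is constant. So the curve is a curve of the same area in one fibre.

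The linearised problem contains that of the fibre as its vertical part. The quotient is the standard $\bar\partial$-operator on $\C^r$, with boundary condition $\R^r$, over a curve of genus zero; here $r=\dim BG_l$. This operator is onto, and its kernel consists of the constants. Hence the virtual dimension exceeds that in the fibre by $r$. So does the dimension of the target of the output evaluation. The energy and the degree of each operation are therefore those found in the fibre. By Gromov compactness for $Y$ and $X$, they generate a monoid.
\end{proof}

\subsection{Equivariant Floer algebras}

\begin{defn}\label{borel}
Let $K$ be $L$ or $L^\pi$. A \emph{Borel model} of $K$ is an algebra $CF_G(K)$ on $H_G(K)$, with zero leading term, together with morphisms $\rho_l\colon CF_G(K)\to CF(K_l)$ that induce the restrictions $H_G(K)\to H(K_l)$. All of these are required to be gapped by one monoid.
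\end{defn}

By Theorem \ref{fukaya}(a), the notion does not depend on the perturbation data on $K_l$. Following \cite{KLZ}, the equivariant Floer algebra is defined in \cite{LLL} as a canonical model of $\varprojlim CF(K_l)$. The projections make it a Borel model. We prove the theorems for arbitrary Borel models. For completeness, Proposition \ref{exist} constructs one.

\section{Floer theory of the symplectic quotient}\label{sec:proof}

We first prove Theorem \ref{iso} and parts (2) and (3) of Theorem \ref{main}, using Theorem \ref{fukaya} as stated. We then prove part (1), which requires one restriction on the obstruction spaces.

\subsection{The isomorphism}

\begin{proof}[Proof of Theorem \ref{iso}]
Let $c$ be the given cochain. Since $H_G(L^\pi)$ is finite-dimensional, Lemma \ref{uniform} lets us fix one monoid $\Gamma$ that gaps $c$, the two Borel models and the structures at all levels. Put $V=H(\bar L)=H_G(L)$. Both $A=CF_{can}(\bar L)$ and $B=CF_G(L)^w$ are algebras on $V$.

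\emph{Step 1: two morphisms at level $l$.} The cochain $(\rho_l)_*c$ of $CF(L^\pi_l)$ is gapped and weakly bounding, with potential $w$. By Lemma \ref{shift}, it makes $D_l$ a bimodule over $(CF(\bar L),CF(L_l)^w)$. Let $\one\in D_l$ be the constant function. It is closed, and $\bar n_{0,1}(\one;z)=\pm z$ for $z\in\Omega(L_l)$. Lemma \ref{cyclic} gives a morphism
\[
CF(\bar L)\to CF(L_l)^w
\]
whose leading term is $q^*$, up to a sign in each degree.

Let $H_l$ be a canonical model of $CF(L_l)$. Composing with $\rho_l$ and the morphisms of Theorem \ref{can}, we obtain $\Gamma$-gapped morphisms
\[
A\xrightarrow{\ \alpha\ }H_l^w\xleftarrow{\ \gamma\ }B .
\]
The leading term of $\gamma$ is $q^*$, and that of $\alpha$ is $q^*$ up to a sign in each degree. One pattern of signs occurs for infinitely many $l$. We use only those $l$, and absorb the signs by a linear change of coordinates on $A$. This change fixes the unit, because $\alpha$ is unital.

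\emph{Step 2: the degree count.} Fix $N$ and let $d=\dim\bar L$. On inputs from $V$, the $(k,\beta)$-coefficient of a family of degree $0$ or $1$ takes values in degrees at most $kd+2-\nu(\beta)$. Choose $l$ larger than this number for each of the finitely many indices of weight at most $N$. In particular $l>d$, so \eqref{stable} identifies $V$ with the part of $H(L_l)$ in degrees below $l$.

Up to weight $N$, the families $\alpha$ and $\gamma$ and the operations of $H_l^w$ now send inputs from $V$ into $V$. Thus $\alpha$ and $\gamma$ define elements of $U_N$, and the operations define a truncated family $m''$ on $V$. The two morphism equations give
\[
\alpha\cdot m_A\equiv_N m''\equiv_N\gamma\cdot m_B .
\]
Hence $(\alpha^{-1}\gamma)\cdot m_B\equiv_N m_A$.

\emph{Step 3.} Since $N$ was arbitrary, Lemma \ref{ML} gives an isomorphism $B\to A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
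For each class in $MC_{weak}(L^\pi_G)$ choose a representative $c$, and let $w=W_{L^\pi_G}(c)$. Choose an isomorphism $\Phi\colon CF_G(L)^w\to CF_{can}(\bar L)$, and put $c\circ b=\Phi_*b$. An isomorphism induces a bijection of weak Maurer--Cartan spaces, preserves potentials, and induces isomorphisms of the deformed cohomology rings. In $CF_G(L)^w$, the cochain $b$ has potential $W_{L_G}(b)+w$ and cohomology ring $HF(L_G,b)$.
\end{proof}

\begin{remark}\label{same}
In \cite{LLL} the map $\circ$ is characterised by the equation $n_{0,0,0}(\one)=0$ in a deformed tri-module on $H_G(L)$. Given that tri-module, Lemmas \ref{shift} and \ref{cyclic} apply to it directly. They give a morphism $f\colon CF_{can}(\bar L)\to CF_G(L)^w$ with bijective leading term, hence an isomorphism. Putting a cochain $a$ in all the inputs of \eqref{rec} shows that $b=f_*a$ solves that equation, and the solution is unique because $\phi$ is bijective. So the preceding proof, with $\Phi=f^{-1}$, covers their map too.
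\end{remark}

\subsection{The equivariant obstruction}
Call the perturbation data at level $l$ \emph{fibred} if, on every Kuranishi chart of discs or quilts, all evaluation maps to $L_l$ and $L_l^\pi$ have the same projection to $BG_l$. This includes the evaluations at the two ends of a quilt. The data used in \cite{LLL} are fibred by construction.

\begin{lemma}\label{fibred}
Fibred data exist at each level. For fibred data, the operations of $D_l$ commute with multiplication by a closed even form on $BG_l$, in each input from $CF(L_l)$ or $CF(L_l^\pi)$.
\end{lemma}

\begin{proof}
We restrict one of the free choices in the construction of \cite{FOOO12} and \cite[\S12]{Fcorr}. A chart consists of maps $u$ with $\bar\partial u\in\mathcal E(u)$. The space $\mathcal E(u)$ is a sum of parallel translates of finite-dimensional spaces $\mathcal E_v$ of $(0,1)$-forms, chosen at holomorphic curves $v$. The transversality requirement is that the linearised operator at $v$, paired with evaluation at the output, be onto modulo $\mathcal E_v$.

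By the proof of Lemma \ref{uniform}, the horizontal quotient of this pair of operators is bijective. So a space $\mathcal E_v$ that works for $v$ as a curve in its fibre also works for $v$ as a curve at level $l$. We choose all the $\mathcal E_v$ in this way, so that their values are killed by $dp$. We translate them by a connection that preserves $\ker dp$.

If $\bar\partial u\in\mathcal E(u)$, the projection of $u$ is then holomorphic or antiholomorphic, and it is constant as in Lemma \ref{uniform}. Thus the total evaluation map takes values in the fibre product over $BG_l$. The later stages of the construction are collars, thickenings and isotopies between energy cut-offs \cite{FOOOK}. They extend the evaluation maps, and we carry them out with that fibre product as the target. This gives fibred data.

Let $\lambda$ be a closed even form on $BG_l$. On each chart, its pull-backs through an input and through the output agree. The projection formula therefore moves $\lambda$ outside the fibre integral. This applies to discs, to quilts and to the isotopies, and $\lambda$ also commutes with $d$. Each coefficient of the final operations is obtained from these maps by finitely many sums, compositions and integrations in the isotopy parameter. So it commutes with $\lambda$ as well.
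\end{proof}

Choose fibred data at each level independently. Define $CF_{eq}(\bar L;L,L^\pi)$ as the $\Lambda_0$-completion of
\[
\bigoplus_j\Bigl(\,\prod_l\Omega^j(L_l)\Big/\bigoplus_l\Omega^j(L_l)\Bigr),
\]
the space of germs of sequences at $l=\infty$. By Lemma \ref{uniform}, the operations of the $D_l$ act on it termwise. It is a tri-module over the germs of the three sequences of Floer algebras, and hence over the Borel models through the maps $\rho_l$. Its cohomology in energy zero is $H_G(L)$, with scalars extended to germs of real sequences.

If the data happen to be compatible in $l$, as in \cite{LLL}, then $\varprojlim D_l$ is a sub-tri-module of this one. Indeed, a compatible sequence that is eventually zero is zero. So the identity below also holds in their inverse limit.

Represent the parameters $\lambda_i$ by closed two-forms on the spaces $BG_l$. A deformation of $K=L$ or $L^\pi$ \emph{with equivariant disc potential} $W+h\cdot\lambda$ is a sequence of cochains $b_l$ of $CF(K_l)$, gapped by one monoid, such that
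\begin{equation}\label{pot}
m_0^{b_l}=W\cdot1+\sum_i h^i\lambda_i,\qquad W,h^i\in\Lambda_0 .
\end{equation}
This is the de Rham form of the definition in \cite{KLZ}. Equation \eqref{pot} is preserved by unital $\R[\lambda]$-linear morphisms. It therefore covers deformations in any model, such as a Morse model, that maps to the de Rham model in this way.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Work at level $l$. Deform $D_l$ by the given cochains $a$, $b$, $c$ of $\bar L$, $L_l$, $L_l^\pi$, and write $n$ for the deformed operations. The tri-module relation with the single input $y$ is
\[
(n_{0,0,0})^2y+n_{1,0,0}(m_0^a;y)+(-1)^{|y|}\bigl(n_{0,1,0}(y;m_0^b)+n_{0,0,1}(y;m_0^c)\bigr)=0 .
\]
By Lemma \ref{fibred} and \eqref{unit},
\[
n_{0,1,0}(y;\lambda_i)=\lambda_i\wedge n_{0,1,0}(y;1)=-(-1)^{|y|}\lambda_i\wedge y,
\]
and the same holds for $n_{0,0,1}$. Substituting $m_0^a=W_{\bar L}\cdot1$ and \eqref{pot} gives
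\[
(n_{0,0,0})^2y=(W_L+W_{L^\pi}-W_{\bar L})\,y+\sum_i(h_L^i+h_{L^\pi}^i)\,\lambda_i\wedge y .
\]
This holds for every $l$, and hence for germs.
\end{proof}

\subsection{Existence of Borel models}
The proofs above do not use the next statement. We include it so that Definition \ref{borel} does not rest on the towers constructed in \cite{KLZ,LLL}.

\begin{prop}\label{exist}
Each of $K=L$ and $K=L^\pi$ has a Borel model.
\end{prop}

\begin{proof}
Take the data of Lemma \ref{fibred} for $K_{l+1}$. The output evaluation is a submersion on the perturbed zero sets, and so is its projection to $BG_{l+1}$. We may therefore restrict the charts and perturbations over $BG_l$. Since the obstruction spaces are vertical, this gives data for $K_l$. Fibre integration commutes with this base change, so the restriction of forms $r$ is a strict morphism. By Theorem \ref{fukaya}(a), for any data there is then a morphism $g\colon CF(K_{l+1})\to CF(K_l)$ with leading term $r$.

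Choose a linear right inverse $s$ of $r$, and put $\theta=\Id+s(g-r)$. This is a unital family with leading term $\Id$, and $r\theta=g$. After we transport the structure of $CF(K_{l+1})$ by $\theta$, the map $r$ is a strict morphism. Doing this for each $l$ in turn gives a strict tower of surjections. Its cohomology stabilises in each degree, so its degreewise inverse limit has cohomology $H_G(K)$. A canonical model of this limit is a Borel model.
\end{proof}

\end{document}
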